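\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{propA}{Proposition A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathbb M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\pa}{\partial}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\DIV}{\operatorname{Div}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}

\title[Stability of local Helfrich minimizers]{Stability of local Helfrich minimizers: general perturbations and exact rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Canham-Helfrich energy, Stokes system, gradient flow, stability, \L ojasiewicz-Simon inequality, Clifford torus}
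\subjclass[2020]{35Q92, 35B35, 35B40, 76D27}

\begin{document}
\begin{abstract}
We extend Lengeler's stability theorem for relaxational fluid vesicle dynamics to perturbations of class $H^{5/2}$ and, in its gradient flow form, to spherical components. If the minimizer is isolated up to rigid motions, or if its areas and volumes avoid a null set, the perturbation may also change areas and volumes. For degenerate isolated minimizers we find the exact rate of convergence; for the Clifford torus it is $t^{-1/2}$.
\end{abstract}
\maketitle

\section*{Introduction}
A fluid vesicle relaxing at vanishing Reynolds number is modelled in \cite{L1,KL,L2} by a closed, possibly disconnected surface $\Gamma_t$ in a smooth bounded domain $\Omega\subset\R^3$. The surface is transported by a continuous velocity field $u$ that solves
\begin{equation}\label{sys}
\begin{aligned}
\Div S&=0,&\Div u&=0&&\text{in }\Omega\setminus\Gamma_t,\\
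\DIV{^fT}+[\![S]\!]\nu&=(\operatorname{grad}_{L_2}F)\,\nu,\quad&\DIV u&=0&&\text{on }\Gamma_t,\\
&&u&=0&&\text{on }\pa\Omega.
\end{aligned}
\end{equation}
The bulk and surface stresses are $S=2\mu_bDu-\pi I$ and ${^fT}=2\mu\D u-q\,g$, with viscosities $\mu_b,\mu>0$, pressures $\pi,q$, and the symmetric gradient $Du$. We write $g$, $\nu$, $k$ for the metric, outer normal, and second fundamental form, and $H=\operatorname{tr}k$. If $u=v+w\nu$ with $v$ tangential, then $\D u=\operatorname{sym}\nabla^gv-wk$ and $\DIV u=\Div_gv-wH$. The motion is driven by the Canham-Helfrich energy
\[F(\Sigma)=\frac\kappa2\int_\Sigma(H-C_0)^2\,dA,\qquad\kappa>0,\ C_0\in\R.\]
We use the weak formulation from \cite{L1}. Let $U_\Sigma$ consist of the fields in $H^1_0(\Omega,\R^3)$ with tangential trace in $H^1(\Sigma)$, and let $X_\Sigma$ be the subspace given by $\Div u=0$ and $\DIV u=0$. For $\Sigma=\Gamma_t$ the velocity $u\in X_\Sigma$ satisfies
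\begin{equation}\label{weak}
B_\Sigma(u,\varphi):=2\mu_b\int_\Omega\langle Du,D\varphi\rangle\,dx+2\mu\int_\Sigma\langle\D u,\D\varphi\rangle\,dA=-dF_\Sigma(\varphi\cdot\nu)
\end{equation}
for all $\varphi\in X_\Sigma$. The evolution preserves the class $N$ of surfaces whose components have prescribed areas and enclosed volumes.

The main theorem of Lengeler \cite{L2} concerns a smooth local minimizer $\Gamma$ of $F$ in $N$ none of whose components is a round sphere. If the initial surface lies in $N$ and is close to $\Gamma$ in $W^{5-4/p}_p$, with $p>3$ and $p\ne4$, then the solution is global, stays close, and converges in this norm at a rate $t^{-\beta}$ with some unspecified $\beta>0$. We know of no stronger published result for \eqref{sys}. Ideally, every local minimizer would be stable under all small perturbations, with exponential convergence. We show that this fails on two counts, and we improve the theorem in four respects.

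First, smallness in $H^{5/2}$ suffices, and convergence holds in $C^\infty$. The initial curvature may thus be unbounded, while $W^{5-4/p}_p\subset C^3$. The exponent $5/2$ is the smallest for which the term $wk$ in $\D u$ is square integrable for all $w\in H^{1/2}$.

Second, the initial surface need not lie in $N$. The area and volume of a non-round component may be perturbed if this component is an isolated minimizer up to rigid motions, however degenerate. They may also be perturbed without this hypothesis, provided that they avoid a fixed countable union of curves in $\R^2$; for $C_0=0$ this excludes at most countably many isoperimetric ratios. The \L ojasiewicz-Simon inequality of \cite{L2} does not apply here, since $\Gamma$ may split into several equilibria when the constraints change. We replace it by an inequality that is uniform in the constraints.

Third, we treat round components, which were left open in \cite{KL,L2}. The obstruction is real: arbitrarily near a suitable minimizer with a round component there are smooth data in $N$ for which \eqref{sys} has no solution. The gradient flow of $F$ on $N$, in which round components can only translate, is nevertheless well posed. Every solution of \eqref{sys} solves it, and every smooth local minimizer is stable for it.

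Fourth, we determine the rate. Either the convergence is exponential, or the best uniform exponent is at most $1/2$. If the energy grows to order $m>2$ at an isolated minimizer, then the rate in $N$ is $t^{-1/(m-2)}$, and it is attained on an open set of data. For the Clifford torus $m=4$, so exponential convergence fails.

Two cases remain open. We do not treat non-round perturbations of a round component. Nor can we perturb the area and volume of a non-isolated component if they lie on the exceptional curves, although we know no example where this matters.

The reduction to finite dimensions goes back to Simon \cite{Si}; see \cite{Ch,L2}, and \cite{Ru} for a constrained Willmore flow. Our uniform inequality rests on the talweg argument of Kurdyka and D'Acunto \cite{Ku,DK}. Slowly converging solutions of other geometric equations are studied in \cite{AS,CCR,CH,slow}. Quotients like our $E/|x|^m$ serve as control functions in \cite{KMP}, and the relation between growth and gradient exponents at an isolated zero is found in \cite{Gw}. The isoperimetric ratio of conformal images of the Clifford torus is studied in \cite{YC}. For the local theory we use time weights, as in \cite{PS}, and Angenent's parameter trick \cite{An}. Recent analysis of related membrane models includes \cite{ALP,GJ}.

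Section \ref{s1} contains the local theory and Section \ref{s2} the uniform inequality. Stability is proved in Section \ref{s3}, and rates are the subject of Section \ref{s4}. The appendix contains the non-existence result.

We close with some conventions. From now on $\Gamma\subset\Omega$ is a smooth equilibrium, that is, a critical point of $F$ in $N$, with components $\Gamma^1,\dots,\Gamma^\ell$. We write $\|\cdot\|_s$ for the norm of $H^s=H^s(\Gamma)$, and orthogonality refers to $L_2(\Gamma)$. For small $h$ let $\phi_h=\id+h\nu$ and $\Gamma_h=\phi_h(\Gamma)$, and let $\nu_h$ be the normal of $\Gamma_h$ pulled back to $\Gamma$. We regard $F$ and the areas $A_i$ and volumes $V_i$ as functions of $h$. As in \cite{L2}, local minimality refers to the $H^{7/2}$-topology. Constants $c$ may change from line to line, and $a\asymp b$ means $a/c\le b\le ca$. We use freely that $H^{3/2}$ is an algebra which multiplies $H^s$ for $|s|\le3/2$, that $H^{1/2}\subset L_4$ and $L_{4/3}\subset H^{-1/2}$, and that $H^2(\Omega)$ is an algebra which multiplies $H^1(\Omega)$.

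\section{Well-posedness}\label{s1}
Let $Y_\Sigma$ be the space of those $w\in H^{1/2}(\Sigma)$ that satisfy
\begin{equation}\label{lin}
\int_{\Sigma^i}w\,dA=\int_{\Sigma^i}wH\,dA=0\qquad(i=1,\dots,\ell)
\end{equation}
and have the form $b_i\cdot\nu$, $b_i\in\R^3$, on each round component $\Sigma^i$.

\begin{definition}
A solution of \eqref{sys} on $[0,T]$ is a function
\[h\in C([0,T],H^{5/2})\cap L_2((0,T),H^{7/2})\cap H^1((0,T),H^{1/2})\]
such that, for almost all $t$, the surface $\Sigma=\Gamma_{h(t)}$ has normal velocity $u\cdot\nu$ with $u$ given by \eqref{weak}. A solution of \emph{the flow} is defined in the same way, with $X_\Sigma$ replaced by $\{u\in X_\Sigma\mid u\cdot\nu\in Y_\Sigma\}$.
\end{definition}

Both evolutions preserve areas and volumes. By the isoperimetric inequality a round component stays round and can only translate. Hence every solution of \eqref{sys} solves the flow, and the two notions agree if there is no round component.

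Our first step is to extend the Riemannian metric of \cite{L1} to all normal velocities.

\begin{lemma}\label{metric}
Let $\phi$ be close to $\id$ in $H^{5/2}(\Gamma,\R^3)$ and $\Sigma=\phi(\Gamma)$. For $w\in H^{1/2}$ let $\langle\B(\phi)w,w\rangle$ be the minimum of $B_\Sigma(u,u)$ over all $u\in U_\Sigma$ such that $(u\cdot\nu)\circ\phi=w$, $\Div u$ is locally constant in $\Omega\setminus\Sigma$, and $\DIV u$ is locally constant on $\Sigma$. This defines symmetric, uniformly coercive operators $\B(\phi):H^{1/2}\to H^{-1/2}$ that depend analytically on $\phi$. For integers $j,n\ge0$,
\begin{equation}\label{high}
\|d^n\B_\phi(\phi_1,\dots,\phi_n)w\|_{j-1/2}\le c\,\|w\|_{j+1/2}\prod_{i=1}^n\|\phi_i\|_{j+5/2},
\end{equation}
where $c$ depends on $j$, $n$, and a bound for $\|\phi\|_{j+5/2}$.
\end{lemma}

\begin{proof}
The pulled back normal $\nu_\phi\in H^{3/2}$ is analytic in $\phi$. Apply a bounded right inverse of the trace map to $(\phi-\id,\nu_\phi-\nu)$. This gives a $C^1$-diffeomorphism $\Phi\in H^3(\Omega,\R^3)$ of $\Omega$, analytic in $\phi$ and equal to the identity near $\pa\Omega$, with $\Phi=\phi$ and $\pa_\nu\Phi=\nu_\phi$ on $\Gamma$. Substitute $u\circ\Phi=\nabla\Phi\,\tilde u$. If $\tilde u=\tilde v+\tilde w\nu$ on $\Gamma$, then $u\circ\phi=d\phi\,\tilde v+\tilde w\nu_\phi$. So the substitution is an isomorphism $U_\Gamma\to U_\Sigma$. The pull-backs of $\nabla u$ and $\D u$ are
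\[\nabla(\nabla\Phi\,\tilde u)(\nabla\Phi)^{-1}\quad\text{and}\quad\operatorname{sym}\big(\pa_\alpha(d\phi\,\tilde v)\cdot\pa_\beta\phi\big)-\tilde w\,\nu_\phi\cdot\pa_\alpha\pa_\beta\phi.\]
These are bounded operators $U_\Gamma\to L_2$, analytic in $\phi$; the last term is a product of two $L_4$-functions. Thus the transformed form $B(\phi)$ is analytic, and so is
\[C(\phi)\tilde u=\big((\Div u)\circ\Phi,(\DIV u)\circ\phi,\tilde w\big)\in L_2(\Omega\setminus\Gamma)\times L_2(\Gamma)\times H^{1/2},\]
where the first two entries are taken modulo locally constant functions.

Korn's inequalities in $\Omega$ and on $\Gamma$ show that $B(\id)$ is coercive on $U_\Gamma$. Moreover, $C(\id)$ is onto. Indeed, given $\tilde w$, we adjust the second entry with a gradient field $\tilde v$, extend $\tilde v+\tilde w\nu$ to $H^1_0(\Omega)$, and adjust the first entry with Bogovski\u\i's operator in each component of $\Omega\setminus\Gamma$. Both properties persist near $\id$. Hence $\left(\begin{smallmatrix}B&C^*\\C&0\end{smallmatrix}\right)$ has an analytic inverse, and $\B$ is analytic. Its coercivity follows from the trace theorem.

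This proves \eqref{high} for $j=0$. Let $\chi_\tau$ be the flow of a smooth tangent field $\xi$ on $\Gamma$. The minimum problem does not depend on the parametrization, so
\[\B(\phi\circ\chi_\tau)(w\circ\chi_\tau)=\det(d\chi_\tau)\,(\B(\phi)w)\circ\chi_\tau.\]
For $\phi\in H^{7/2}$ and $w\in H^{3/2}$ we may differentiate at $\tau=0$ and obtain
\[\Div_g\big((\B(\phi)w)\,\xi\big)=d\B_\phi(\pa_\xi\phi)w+\B(\phi)\pa_\xi w.\]
This identity and its derivatives in $\phi$ give \eqref{high} by induction on $j$.
\end{proof}

If \eqref{lin} holds, the local constants in the lemma vanish by the divergence theorem. The flow is therefore the gradient flow of $F$ for the metric $\B$ restricted to $Y_\Sigma$.

The integrand of $F(h)$ is a quadratic polynomial in $\nabla^2h$. Consequently
\begin{equation}\label{dF}
dF_h=a*\nabla^4h+r*\nabla^3h+r*\nabla^2h*\nabla^3h+\sum_{j=0}^3r*(\nabla^2h)^j.
\end{equation}
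Here $*$ denotes contractions, $a$ and the various $r$ are analytic functions of $(h,\nabla h)$ with smooth coefficients, and the principal part at $h=0$ is $\kappa\Delta_g^2$. Since $(\nabla^2h)^3\in L_{4/3}$ for $h\in H^{5/2}$, we have $dF_h=P_1(h)h+P_0(h)$, where $P_1(h)\in\mathcal L(H^{7/2},H^{-1/2})$ and $P_0(h)\in H^{-1/2}$ are analytic in small $h\in H^{5/2}$. The same is true of $dA_i,dV_i\in H^{1/2}$.

Next we choose coordinates. Let $Z^s$ be defined like $Y_\Gamma$, with $H^s$ in place of $H^{1/2}$. Let $\lambda=(\lambda_1,\dots,\lambda_\ell)\in\R^d$, where $\lambda_i$ is the change of $(A_i,V_i)$ if $\Gamma^i$ is not round and the change of the radius otherwise. For small $(\lambda,z)\in\R^d\times Z^{5/2}$ we define $h=\gamma(\lambda,z)$ as follows. On a non-round component, $1$ and $H$ are linearly independent by Alexandrov's theorem. There we put $h=z+\alpha_1+\alpha_2H$, and the implicit function theorem determines $\alpha_1,\alpha_2\in\R$ from the prescribed area and volume. On a round component, where $z=b_i\cdot\nu$, we let $h$ describe the sphere of the prescribed radius with centre shifted by $b_i$.

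The map $\gamma$ parametrizes all small $h$ that keep the round components round. For every $s$, the remainder $\gamma-z$ is analytic with values in $H^s$. Its $z$-derivative is analytic with values in $\mathcal L(Z^0,H^s)$ and vanishes at the origin. The operator $J=(\nu\cdot\nu_h)\pa_z\gamma$ maps $Z^{1/2}$ isomorphically onto the pull-back of $Y_{\Gamma_h}$. Put
\[E(\lambda,z)=F(\gamma(\lambda,z))-F(0),\qquad G(\lambda,z)=J^*\B(\phi_h)J.\]
With primes denoting $z$-derivatives, the flow becomes
\begin{equation}\label{flow}
G(\lambda,z)\dot z=-E'(\lambda,z)\quad\text{in }(Z^{1/2})',\qquad\lambda\text{ constant}.
\end{equation}
We write $\|\cdot\|_*$ for the norm of $(Z^{1/2})'$ and equip $Y_{\Gamma_h}$ with the Slobodetskij norms of the components. Then
\begin{equation}\label{slope}
\|E'(\lambda,z)\|_*\asymp\|dF_{\Gamma_h}\|_{Y'_{\Gamma_h}}.
\end{equation}

On non-round components, $L=E''(0,0)$ is the restriction of the second variation of $F$ plus multiples of the $A_i$ and $V_i$. This is $\kappa\Delta_g^2$ plus lower order terms with smooth coefficients. Round components contribute finitely many dimensions. Hence $L:Z^{7/2}\to(Z^{1/2})'$ is symmetric, is Fredholm of index zero, and satisfies G\aa rding's inequality on $Z^2$; compare \cite[Section 1]{L2}. Since $H^{7/2}\subset C^2$, the forms $d^2F_h$ on $H^2$ and $E''(\lambda,z)$ on $Z^2$ depend continuously on $h\in H^{7/2}$ and $(\lambda,z)\in\R^d\times Z^{7/2}$.

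\begin{theorem}\label{local}
There is $\epsilon_0>0$ such that for $|\lambda|+\|z_0\|_{5/2}\le\epsilon_0$ the flow has a solution on $[0,1]$ with $z(0)=z_0$ and $\|z(t)\|_{5/2}\le c(|\lambda|+\|z_0\|_{5/2})$. It is unique on every subinterval $[0,T]$. For $t>0$ it is smooth, and $z(t)\in Z^{7/2}$ is analytic in $(t,\lambda,z_0)$. For $s\ge0$ and $0<t_0\le t\le1$, two such solutions satisfy
\begin{equation}\label{smooth}
\|z(t)-\tilde z(t)\|_s\le c(s,t_0)\big(|\lambda-\tilde\lambda|+\|z_0-\tilde z_0\|_{5/2}\big).
\end{equation}
\end{theorem}

The proof needs a linear estimate. Let $G_0=G(0,0)$, which we use as the scalar product of $Z^{1/2}$. For large $\omega_0$ the symmetric operator $\A=G_0^{-1}L+\omega_0$ satisfies $\A\ge1$ and is an isomorphism $Z^{7/2}\to Z^{1/2}$. So it is self-adjoint with compact resolvent. The orthogonal projection onto $Z^0$ is bounded on every $H^s$, $s\ge0$, so interpolation gives $D(\A^\vartheta)=Z^{1/2+3\vartheta}$ for $0\le\vartheta\le1$. For functions on $(0,1)$ with values in a Banach space put
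\[\|y\|_\F^2=\int_0^1\big(\|y\|^2+\|t\dot y\|^2\big)\frac{dt}{t^{1/3}},\qquad\|y\|_\M=\sup\|y\|+\Big(\int_0^1\|t\dot y\|^2\frac{dt}t\Big)^{1/2},\]
and let $\E=\{z\in\F(Z^{7/2})\mid\dot z\in\F(Z^{1/2})\}$. Sobolev's inequality in the variable $\log t$ gives
\begin{equation}\label{sup}
\sup t^{1/3}\|y(t)\|\le c\|y\|_\F.
\end{equation}
Thus pointwise products are bounded $\M\times\M\to\M$ and $\M\times\F\to\F$. Also $\M\subset\F\subset L_3(0,1)$.

\begin{lemma}\label{maxreg}
The space $\E$ embeds into $C([0,1],Z^{5/2})\cap\M(Z^{5/2})$. The map $z\mapsto(\dot z+G_0^{-1}Lz,z(0))$ is an isomorphism $\E\to\F(Z^{1/2})\times Z^{5/2}$.
\end{lemma}

\begin{proof}
Multiplying by $e^{-\omega_0t}$, we may replace $G_0^{-1}L$ by $\A$. We expand in eigenvectors. The continuity in $Z^{5/2}$ and the isomorphism property follow by squaring and summing the scalar estimates
\[a^{2/3}\sup|y|\le c\big(a\|y\|_\F+\|\dot y\|_\F\big)\le c\big(a^{2/3}|y(0)|+\|f\|_\F\big),\qquad\dot y+ay=f,\ a\ge1.\]
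Rescaling time reduces them to the equation $\dot y+y=f$ on $(0,a)$. The first one then follows from \eqref{sup} for $t\ge1$ and from $\int_0^1|\dot y|\,dt\le\|\dot y\|_\F$ for $t\le1$. For the second, note that the Duhamel convolution with $e^{-t}$ is bounded on $L_2(t^{-1/3}dt)$, by Young's inequality and because the weight decreases. This bounds $y$ and $\dot y$ in the weighted space. It also bounds $y_1=t\dot y$, which solves $\dot y_1+y_1=t\dot f+\dot y$ with $y_1(0)=0$. Then $t\ddot y=t\dot f-y_1$ is bounded as well.

The embedding into $\M(Z^{5/2})$ follows from H\"older's inequality and
\[t^{-1/3}\|t\dot z\|_{5/2}\le c\|\dot z\|_{1/2}^{1/3}\|t\dot z\|_{7/2}^{2/3}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By Lemma \ref{metric} and \eqref{dF}, equation \eqref{flow} reads
\[\dot z=-G_0^{-1}Lz+Q_1(\lambda,z)z+Q_0(\lambda,z).\]
Here $Q_1\in\mathcal L(Z^{7/2},Z^{1/2})$ and $Q_0\in Z^{1/2}$ are analytic near the origin of $\R^d\times Z^{5/2}$, where $Q_1$, $Q_0$, and $Q_0'$ vanish. Inserting $z\in\E\subset\M(Z^{5/2})$ into their power series shows that the right-hand side is analytic from a neighbourhood of zero in $\R^d\times\E$ to $\F(Z^{1/2})$. Multiply it by a parameter $\tau$ near $1$. Lemma \ref{maxreg} and the implicit function theorem give a solution $z_\tau\in\E$ that is analytic in $(\tau,\lambda,z_0)$ and vanishes for zero data. Put $z=z_1$.

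Let $\tilde z$ be another solution with the same data, and $y=\tilde z-z$. We test the equation for $y$ with $\A y$. As long as $\|\tilde z\|_{5/2}$ is small, the term $Q_1(\lambda,\tilde z)y$ can be absorbed, and
\[\frac d{dt}\|\A^{1/2}y\|^2+\|\A y\|^2\le c(1+\|z\|_{7/2})\|y\|_{5/2}\|\A y\|.\]
We have $\|y\|_{5/2}\le c\|\A^{1/2}y\|^{2/3}\|\A y\|^{1/3}$. By Young's inequality the time derivative is at most $c(1+\|z\|_{7/2})^3\|\A^{1/2}y\|^2$. Since $\F\subset L_3$, Gronwall's lemma and a continuity argument give $y=0$. In particular $z_\tau(t)=z(\tau t)$ for $\tau t\le1$. Together with \eqref{sup} this proves analyticity.

Let $\pa^\alpha$ denote any iterated derivative with respect to $t\in[t_0,1]$ and to the data, in directions of unit length. We claim that every $\pa^\alpha h$ is uniformly bounded in $H^{j+7/2}$ for every integer $j\ge0$. For $j=0$ this follows from the above if $\epsilon_0$ is small. On round components it then holds for all $j$. On a non-round component, \eqref{flow} says that
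\[dF_h=-(\nu\cdot\nu_h)\,\B(\phi_h)\big((\nu\cdot\nu_h)\dot h\big)+\sigma_1dA_i+\sigma_2dV_i.\]
Testing with $1$ and $H$ bounds all derivatives of the multipliers $\sigma_1,\sigma_2$. Suppose that the claim holds for $j$. By \eqref{high}, all derivatives of the right-hand side are bounded in $H^{j+1/2}$. So are those of the lower order terms in \eqref{dF}, and hence those of $a*\nabla^4h$. The coefficient $a$ and its derivatives are bounded in $H^{j+5/2}$. Linear elliptic regularity and induction on $|\alpha|$ now bound $\pa^\alpha h$ in $H^{j+9/2}$. This proves the claim, and with it smoothness and \eqref{smooth}.
\end{proof}

\section{Uniform \L ojasiewicz-Simon inequality}\label{s2}
In this section $(\lambda,z)$ ranges over a small open ball $\mathcal O$ about the origin of $\R^d\times Z^{7/2}$. The container $\Omega$ plays no role. The energy splits as $E=\sum_iE_i(\lambda_i,z_i)$, and all constructions are made component by component. Let $\mathcal R\subset Z^s$ consist of the normal parts of infinitesimal rigid motions of the components, and let $\hat Z^s=Z^s\cap\mathcal R^\perp$.

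\begin{lemma}\label{slice}
Small rigid motions of the components carry $\Gamma_{\gamma(\lambda,z)}$ to $\Gamma_{\gamma(\lambda,\hat z)}$ with $\hat z\in\hat Z^{7/2}$. We have $\hat z=z$ for $z\in\hat Z^{7/2}$, and $\|\hat z\|_{7/2}\to0$ as $(\lambda,z)\to0$. The map $z\mapsto\hat z$ is Lipschitz for $\|\cdot\|_0$. Moreover $E(\lambda,\hat z)=E(\lambda,z)$ and $\|E'(\lambda,\hat z)\|_*\asymp\|E'(\lambda,z)\|_*$.
\end{lemma}

\begin{proof}
On a round component take $\hat z=0$. On any other, choose Killing fields $K_j$ whose normal parts form an orthonormal basis of its part of $\mathcal R$. Let $h_b$ be the height function of $\exp(\sum b_jK_j)\Gamma_h$. For small $b$ and $h$, the derivative $\pa h_b/\pa b_j$ is uniformly close to $K_j\cdot\nu$. Hence there is a unique small $b$ with $h_b\perp\mathcal R$. Write $h_b=\gamma(\lambda,\hat z)$. Since $1,H\perp\mathcal R$, we have $\hat z\perp\mathcal R$. Composition and inversion of $H^{7/2}$-diffeomorphisms are continuous, so $\hat z$ is small.

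Along a segment of functions $z$, the derivative of $h_b$ at fixed $b$ has $L_2$-norm at most $c\|\dot z\|_0$. Differentiating the relation $h_b\perp\mathcal R$ gives $|\dot b|\le c\|\dot z\|_0$, and the Lipschitz bound follows. The last assertions follow from Euclidean invariance and \eqref{slope}.
\end{proof}

Let $\K$ be the kernel of the form $L$ on $\hat Z^{7/2}$, and split $\hat Z^s=\K\oplus Z^s_\perp$ orthogonally. Then $L:Z_\perp^{7/2}\to(Z_\perp^{1/2})'$ is an isomorphism. For small $x\in\K$ the implicit function theorem gives an analytic $y(\lambda,x)\in Z_\perp^{7/2}$ such that $E'(\lambda,x+y(\lambda,x))$ vanishes on $Z_\perp^{1/2}$. Define the analytic function $f=\sum_if_i(\lambda_i,x_i)$ and the coordinates $x\in\K$, $\eta\in Z^{7/2}_\perp$ of $(\lambda,z)$ by
\[f(\lambda,x)=E(\lambda,x+y(\lambda,x)),\qquad\hat z=x+y(\lambda,x)+\eta.\]

\begin{lemma}
In $\mathcal O$ we have
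\begin{equation}\label{LS}
|\nabla_xf(\lambda,x)|+|E(\lambda,z)-f(\lambda,x)|^{1/2}\le c\|E'(\lambda,z)\|_*.
\end{equation}
If $\Gamma$ is a local minimizer, then also
\begin{equation}\label{convex}
E(\lambda,z)-f(\lambda,x)\asymp\|\eta\|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{slice} we may assume $z=\hat z$. The invertibility of $L$ on $Z_\perp^{7/2}$ gives $\|\eta\|_{7/2}\le c\|E'(\lambda,z)\|_*$. Taylor expansion at $z-\eta$ gives $|E-f|\le c\|\eta\|_{7/2}^2$. Since $\nabla_xf$ is the restriction of $E'(\lambda,z-\eta)$ to $\K$, we also have $|\nabla_xf|\le c\|E'(\lambda,z)\|_*+c\|\eta\|_{7/2}$. This proves \eqref{LS}. At a local minimizer $L$ is nonnegative, hence coercive on $Z_\perp^2$ by G\aa rding's inequality. The same holds for $E''$ nearby, and Taylor's formula yields \eqref{convex}.
\end{proof}

The \L ojasiewicz inequality states that an analytic function $\tilde f$ on $\R^n$ satisfies $|\tilde f-\tilde f(x_0)|^{1-\vartheta}\le c|\nabla\tilde f|$ near any point $x_0$, for some $\vartheta\in(0,1/2]$. We also need the o-minimal structure of globally subanalytic sets, which we call \emph{definable}; see \cite{DM}. It contains the graphs of analytic functions restricted to compact balls and is closed under first order definitions. Definable subsets of $\R$ are finite unions of points and intervals, and boundaries of definable subsets of $\R^2$ are finite unions of points and analytic arcs. Definable families of nonempty sets have definable selections. Finally, the members of a definable family of functions of one variable are piecewise $C^1$ and monotone, with a uniformly bounded number of pieces.

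\begin{definition}
A connected, non-round equilibrium $\Gamma$ is \emph{tame} if there are $n\ge2$, $c>0$, and sets $\mathcal C_\lambda\subset\R$ of at most $n$ elements such that
\begin{equation}\label{tame}
\dist(E(\lambda,z),\mathcal C_\lambda)^{1-1/n}\le c\|E'(\lambda,z)\|_*
\end{equation}
for all small $(\lambda,z)$. A component of a local minimizer is \emph{isolated} if all $H^{7/2}$-nearby surfaces with the same area, volume, and energy are its images under rigid motions. In particular, round components are isolated. A component that is neither isolated nor tame is \emph{exceptional}. We call $\lambda$ \emph{admissible} if $\lambda_i=0$ for all exceptional components.
\end{definition}

\begin{remark}\label{iso}
The component $\Gamma^i$ is isolated if and only if $f_i(0,x)>0$ for small $x\ne0$. Sufficiency follows from \eqref{convex}. Conversely, a rigid motion that maps $\Gamma^i$ close to itself is close to the compact symmetry group of $\Gamma^i$, whose Lie algebra consists of the tangential Killing fields. The image is therefore $\exp(\sum b_jK_j)\Gamma^i$ with small $b$. Its height function is orthogonal to $\mathcal R$ only if $b=0$.
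\end{remark}

\begin{lemma}\label{generic}
The set $\mathcal S\subset\R^2$ of pairs $(A,V)$ that belong to connected, non-round, non-tame equilibria in $\R^3$ lies in a countable union of points and analytic arcs. If $C_0=0$, then $V^2/A^3$ takes at most countably many values on $\mathcal S$.
\end{lemma}

\begin{proof}
Fix a connected, non-round equilibrium. Choose compact balls $\Lambda$ and $D$ about the origin such that $f$ is analytic near $\Lambda\times D$, and shrink $\mathcal O$ so that $(\lambda,x)\in\Lambda\times D$. For $n\ge2$ let $\Lambda_n$ consist of those $\lambda\in\Lambda$ for which there are $b_1,\dots,b_n\in\R$ with
\[\min_j|f(\lambda,x)-b_j|^{1-1/n}\le n|\nabla_xf(\lambda,x)|\quad\text{for all }x\in D.\]
These sets are definable. They cover $\Lambda$, by the \L ojasiewicz inequality and the compactness of $D$. Consider a smooth equilibrium represented in $\mathcal O$ whose parameter is not in $\bigcup_n\pa\Lambda_n$. Its parameter is interior to some $\Lambda_n$, so \eqref{LS} gives \eqref{tame} near this equilibrium. By \eqref{slope} this property does not depend on the chart, so the equilibrium is tame. The $C^\infty$-topology on closed surfaces is second countable. Hence countably many sets $\mathcal O$ cover all the equilibria in question, which proves the first claim.

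If $C_0=0$, then $\mathcal S$ is a union of scaling orbits. Each of them meets one of the countably many definable arcs in an infinite set. On each such arc, $V^2/A^3$ has only finitely many infinite fibres.
\end{proof}

The following theorem is the uniform inequality announced in the introduction.

\begin{theorem}\label{uniform}
Let $\Gamma$ be a local minimizer. There are $\mathcal O$ and $c,\theta>0$ with the following property. For every small $\delta>0$ and every admissible $\lambda$ with $|\lambda|\le\delta$ there is a Borel function $\psi:\R\to[0,\infty]$ such that
\[\int_\R\psi(s)\,ds\le c\,\delta^\theta\qquad\text{and}\qquad\|E'(\lambda,z)\|_*^{-1}\le\psi(E(\lambda,z))\]
whenever $(\lambda,z)\in\mathcal O$ and $E(\lambda,z)\le\delta$.
\end{theorem}

For general analytic families some restriction on $\lambda$ is necessary, as $f(\lambda,x)=\lambda x$ shows. The proof uses the following version of the talweg estimate of \cite{Ku,DK}.

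\begin{lemma}\label{talweg}
Let $\tilde f(\lambda,\xi)$ be analytic near the origin of a Euclidean space, and let
\[\psi_{\lambda,r}(s)=\sup\big\{|\nabla_\xi\tilde f(\lambda,\xi)|^{-1}\ \big|\ |\xi|\le r,\ \tilde f(\lambda,\xi)=s\big\},\qquad\sup\emptyset=0.\]
Then $\int_\R\psi_{\lambda,r}\,ds\le cr$ for all small $\lambda$ and $r$.
\end{lemma}

\begin{proof}
On each nonempty level set select a point $\xi(s)$ that minimizes $|\nabla_\xi\tilde f|$, definably in $(\lambda,r,s)$. Up to finitely many points, the range of $s$ splits into a uniformly bounded number of intervals on which $\xi$ is $C^1$ with monotone coordinates. Differentiating $\tilde f(\lambda,\xi(s))=s$ gives $\psi_{\lambda,r}(s)\le|d\xi/ds|$. On each interval every coordinate varies by at most $2r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Each component is a local minimizer. Hence $E_i\ge-c\delta$ and $f_i\ge-c\delta$, and $E\le\delta$ implies $|E_i|\le c\delta$.

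Let $I$ index the isolated components. For $i\in I$, the analytic function $f_i(0,\cdot)$ has an isolated zero, so it dominates a power $|x_i|^m$. By \eqref{convex} we have $f_i\le E_i$, and therefore
\[|x_i|^m\le c\,f_i(0,x_i)\le c\delta,\qquad|E_i-f_i|\le c\delta.\]
For $i\notin I$, inequality \eqref{tame} holds for $E_i$. In the exceptional case this follows, with $\mathcal C_0=\{0\}$, from $\lambda_i=0$, \eqref{LS}, and the \L ojasiewicz inequality. We may use the same odd $n\ge3$ for all components. Let $b_i$ be a point of $\mathcal C_{\lambda_i}\cup\{0\}$ nearest to $E_i$, so that $|E_i-b_i|\le c\delta$. For fixed $\lambda$, the sum $b=\sum_{i\notin I}b_i$ takes at most $(n+1)^\ell$ values.

Define $\zeta\in\R$ and $\xi=((x_i)_{i\in I},\zeta)$ by
\[E(\lambda,z)-b=\tilde f(\lambda,\xi):=\sum_{i\in I}f_i(\lambda_i,x_i)+\zeta^n.\]
The bounds above give $|\zeta|^n\le c\delta$, and hence $|\xi|\le r:=c\delta^\theta$ for some $\theta>0$. By \eqref{LS} and \eqref{tame} we have $|\zeta|^{n-1}\le c\|E'\|_*$, and thus $|\nabla_\xi\tilde f|\le c\|E'\|_*$. So $\psi=c\sum_b\psi_{\lambda,r}(\cdot-b)$ has the required properties.
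\end{proof}

\section{Asymptotic stability}\label{s3}
We call a small $h_0\in H^{5/2}$ \emph{admissible} if it keeps the round components round and preserves the area and volume of the exceptional ones. This always includes all $h_0$ with $\Gamma_{h_0}\in N$. If no component is round, and each is isolated or has $(A_i,V_i)$ outside the null set $\mathcal S$ of Lemma \ref{generic}, then \emph{every} small $h_0$ is admissible.

\begin{theorem}\label{main}
Let $\Gamma$ be any smooth local minimizer of $F$ in $N$. There are $\epsilon,\alpha,c>0$ such that for every admissible $h_0$ with $\|h_0\|_{5/2}\le\epsilon$ the flow has a unique global solution. If no component of $\Gamma$ is round, it solves \eqref{sys}. The solution is smooth for $t>0$ and satisfies
\[\sup_{t\ge0}\|h(t)\|_{5/2}\le c\|h_0\|_{5/2}^\alpha.\]
There are a smooth equilibrium $\Gamma_{h_\infty}$ and $\beta>0$ such that
\begin{equation}\label{rate}
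\|h(t)-h_\infty\|_s\le c_s\,t^{-\beta}\qquad\text{for all }t\ge1,\ s\ge0.
\end{equation}
If $\Gamma_{h_0}\in N$, then $F(\Gamma_{h_\infty})=F(\Gamma)$, and $\beta$ and $c_s$ do not depend on $h_0$.
\end{theorem}

\begin{proof}
We first prove stability and then convergence. Write $h_0=\gamma(\lambda,z_0)$. By Theorem \ref{local} the solution exists on $[0,1]$, and the quantities $|\lambda|$, $\sup_{[0,1]}\|z\|_{5/2}$, $\|z(1)\|_{7/2}$, and $E(\lambda,z(1))$ are at most $\delta:=c\|h_0\|_{5/2}$. Fix $\varrho>0$ so small that Theorems \ref{local} and \ref{uniform} apply when $|\lambda|,\|z\|_{7/2}\le\varrho$. Let $[1,T^*)$ be the maximal interval on which the solution exists with $\|z\|_{7/2}<\varrho$. By \eqref{flow},
\begin{equation}\label{energy}
-\dot E=\langle G\dot z,\dot z\rangle\asymp\|\dot z\|_{1/2}^2\asymp\|E'\|_*^2.
\end{equation}
Theorem \ref{uniform} gives $\|\dot z\|_{1/2}\le-c\,\psi(E)\dot E$ wherever $\dot z\ne0$. Since $E$ is monotone,
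\begin{equation}\label{length}
\int_1^{T^*}\|\dot z\|_{1/2}\,dt\le c\int_\R\psi\,ds\le c\delta^\theta,
\end{equation}
where we may assume $\theta\le1$. Applying \eqref{smooth} on $[t-1,t]$ bounds every norm $\|z(t)\|_s$ uniformly on $[1,T^*)$. Therefore
\[\|z(t)\|_{7/2}\le c\|z(t)\|_{1/2}^{1/2}\|z(t)\|_{13/2}^{1/2}\le c\delta^{\theta/2}<\varrho/2\]
if $\epsilon$ is small. By Theorem \ref{local} this forces $T^*=\infty$, and stability follows with $\alpha=\theta/2$.

By \eqref{length} and the uniform bounds, $z(t)$ converges in every $H^s$ to some $z_\infty$. By \eqref{energy}, $E'(\lambda,z_\infty)=0$. Let $x_\infty$ be the coordinate of the limit. By \eqref{LS} its energy is $E_\infty=f(\lambda,x_\infty)$. The \L ojasiewicz inequality for $f(\lambda,\cdot)$ at $x_\infty$ and \eqref{LS} give
\begin{equation}\label{loj}
|E-E_\infty|^{1-\vartheta}\le c\|E'\|_*
\end{equation}
for large $t$ and some $\vartheta\in(0,1/2)$. If $\lambda=0$, we use the inequality at $x=0$ instead and obtain $|E|^{1-\vartheta}\le c\|E'\|_*$ throughout $\mathcal O$. In this case $E_\infty=0$, and \eqref{loj} holds for $t\ge1$ with uniform constants. Integrating \eqref{energy} with the help of \eqref{loj} yields
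\[E-E_\infty\le ct^{-1/(1-2\vartheta)},\qquad\|z(t)-z_\infty\|_{1/2}\le c(E-E_\infty)^\vartheta\le ct^{-\beta},\]
with $\beta=\vartheta/(1-2\vartheta)$.

The same exponent holds in higher norms. Put $d(t)=\|z(t)-z_\infty\|_{7/2}$. Since $z_\infty$ is a stationary solution, \eqref{smooth} and interpolation give
\[d(t+1)\le c\|z(t)-z_\infty\|_{5/2}\le2^{-\beta-1}d(t)+ct^{-\beta}\qquad(t\ge1).\]
Hence $t^\beta d(t)$ is bounded. One more application of \eqref{smooth} proves \eqref{rate}.
\end{proof}

\begin{remark}
This contains the theorem of \cite{L2}. For its data, the local theorem of \cite{KL} bounds $h$ in $W^{5-4/p}_p$ by a multiple of the initial norm on some interval $[0,T]$. For $t\ge T$, Theorem \ref{main} and \eqref{smooth} give smallness and convergence in all Sobolev norms.
\end{remark}

\section{Rate of convergence}\label{s4}
Let $\Gamma$ be a local minimizer, $\lambda=0$, and $f_0=f(0,\cdot)$. The function $f_0$ is nonnegative and its Hessian vanishes at zero, so $f_0(x)\le c|x|^4$. It vanishes identically exactly when the nearby minimizers, modulo rigid motions, form a manifold with tangent space $\K$.

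If all components are isolated and $\K\ne\{0\}$, we call $\Gamma$ a \emph{degenerate isolated minimizer}. Then the subanalytic function $\min_{|x|=r}f_0$ is positive for small $r>0$. By its Puiseux expansion it is comparable to $r^m$ for a rational $m\ge4$, which we call the \emph{order} of $\Gamma$. By \eqref{convex}, $m$ is the smallest exponent for which $\|\hat z\|_2^m\le cE(0,z)$ near zero.

\begin{theorem}\label{rates}
Consider the solutions of Theorem \ref{main} with $\Gamma_{h_0}\in N$.
\begin{itemize}
\item[(i)] If $f_0\equiv0$, they converge exponentially in every $H^s$.
\item[(ii)] Otherwise $\sup_{h_0}\|h(t)-h_\infty\|_0\ge t^{-1/2}/c$ for large $t$.
\item[(iii)] If $\Gamma$ is a degenerate isolated minimizer of order $m$, then \eqref{rate} holds with $\beta=1/(m-2)$. Moreover,
\[\liminf_{t\to\infty}t^{1/(m-2)}\|h(t)-h_\infty\|_0>0\]
for a set of initial surfaces that is $H^{5/2}$-open in $N$ and has $\Gamma$ in its closure.
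\end{itemize}
\end{theorem}

\begin{proof}
In case (i), \eqref{LS} and \eqref{energy} give $\dot E\le-E/c$ and $\|z(t)-z_\infty\|_{1/2}\le cE^{1/2}$. Interpolation gives the claim.

For the lower bounds, let $x(t)$ be the coordinate of $z(t)$. Lemma \ref{slice}, \eqref{energy}, and the Cauchy-Schwarz inequality give
\begin{equation}\label{move}
|x(t)-x(t')|^2\le c\,t\,E(t'),\qquad|x(t)-x_\infty|\le c\|h(t)-h_\infty\|_0
\end{equation}
for $1\le t'\le t$. If $(0,z_0)\in\mathcal O$, we may also take $t'=0$. Recall that $f_0(x_\infty)=0$.

For (ii), choose a unit vector $e\in\K$ at which the lowest homogeneous part of $f_0$ is positive. There is $c_0>0$ such that $f_0>0$ on the ball of radius $2c_0r$ about $re$, for all small $r$. The solution starting at $re+y(0,re)$ has energy at most $cr^4$, and $|x_\infty-re|\ge2c_0r$. If $r$ is a small multiple of $t^{-1/2}$, then \eqref{move} gives $|x(t)-re|\le c_0r$. This proves (ii).

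For (iii), the Bochnak-\L ojasiewicz inequality \cite{BL} states that $f_0\le c|x||\nabla f_0|$ near zero. Since $|x|\le cf_0^{1/m}$, we obtain \eqref{loj} with $\vartheta=1/m$. Thus $\beta=1/(m-2)$.

To prove the lower bound we construct an invariant region. Let $\tilde f(\xi)=f_0(x)+\zeta^2$ for $\xi=(x,\zeta)$, and fix a large $M$. Let $\mathcal T$ be the definable set of pairs $(\sigma,r)$ of positive numbers, with $r$ small, for which some $\xi$ satisfies
\[|\xi|\le r,\qquad\tilde f(\xi)=\sigma r^m,\qquad r|\nabla\tilde f(\xi)|\le M\tilde f(\xi).\]
Substituting $s=\sigma r^m$ in Lemma \ref{talweg} gives $\int_0^\infty1_{\mathcal T}(\sigma,r)\,d\sigma/\sigma\le cM$. For each $\sigma$, the function $1_{\mathcal T}(\sigma,\cdot)$ is constant for small $r$. By Fatou's lemma there are arbitrarily large $\sigma$ such that $(\sigma,r)\notin\mathcal T$ for all small $r$. Fix such a $\sigma$, and consider all sufficiently small data for which
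\begin{equation}\label{region}
E(t)<\sigma\,(2|x(t)|)^m
\end{equation}
holds at $t=1$. By \eqref{smooth} they form an open set. It contains $x+y(0,x)$ whenever $x\ne0$ is small and minimizes $f_0$ on its sphere. Indeed, then $E(1)\le c|x|^m$, and $|x(1)-x|\le c|x|^2$ by \eqref{move}.

Let $[1,t_1)$ be the maximal interval on which \eqref{region} holds. If $|x(t)|\le|x(1)|/2$ there, choose $t'\in[1,t]$ with $|x(t')|=2|x(t)|$. Then \eqref{move} gives $|x(t)|^2\le c\sigma t|x(t)|^m$. Hence
\begin{equation}\label{lower}
|x(t)|\ge\min\big\{|x(1)|/2,\ (c\sigma t)^{-1/(m-2)}\big\}\qquad\text{on }[1,t_1).
\end{equation}
Suppose that $t_1<\infty$. At time $t_1$ we have $x\ne0$ and equality in \eqref{region}. Put $r=2|x|$ and $\zeta=(E-f_0(x))^{1/2}$. By stability $r$ is small, so $|\xi|\le r$ and $(\sigma,r)\notin\mathcal T$. With \eqref{LS} we obtain $ME\le c|x|\,\|E'\|_*$ at and near $t_1$. By \eqref{energy} and Lemma \ref{slice}, almost everywhere near $t_1$,
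\[\frac d{dt}\log\frac E{|x|^m}\le\Big(-\frac Mc+c\,m\Big)\frac{\|\dot z\|_{1/2}}{|x|}.\]
Here $c$ does not depend on $M$ or $\sigma$, so the right-hand side is negative if $M$ was chosen large. This contradicts the definition of $t_1$. Thus \eqref{lower} holds for all $t\ge1$. Since $x_\infty=0$, the claim follows from \eqref{move}.
\end{proof}

Case (iii) occurs, with the smallest possible order.

\begin{theorem}
Let $C_0=0$ and let $\Gamma\subset\Omega$ be a Clifford torus, that is, a torus of revolution whose radii have ratio $\sqrt2$. Then $\Gamma$ is a degenerate isolated minimizer of order $4$. Hence it is stable for \eqref{sys} under all small $H^{5/2}$-perturbations. Solutions starting nearby in $N$ converge at least at the rate $t^{-1/2}$, and exactly at this rate for a relatively open set of data accumulating at $\Gamma$.
\end{theorem}

\begin{proof}
The first claim is invariant under similarities, so let $\Gamma$ consist of the points
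\[p=\big((\sqrt2+\cos\vartheta)\cos\varphi,(\sqrt2+\cos\vartheta)\sin\varphi,\sin\vartheta\big).\]
The energy is M\"obius invariant and $dF_0=0$. By Weiner's theorem \cite{We}, $d^2F_0$ is nonnegative, and its kernel $\mathcal J$ is the eight-dimensional space of normal parts of conformal fields. The rigid motions give the five-dimensional space $\mathcal R$, spanned by $\sin\vartheta$ and the products of $\cos\vartheta,\sin\vartheta$ with $\cos\varphi,\sin\varphi$. Dilations give $1+\sqrt2\cos\vartheta$. The maps
\[\Theta_a(p)=\omega_a(p)\,(p+|p|^2a),\qquad\omega_a(p)=(1+2a\cdot p+|a|^2|p|^2)^{-1},\]
with $a\in\R^2\times\{0\}$, give the products of $2\sqrt2+3\cos\vartheta$ with $\cos\varphi$ and $\sin\varphi$. These eight functions are independent and thus span $\mathcal J$. The last two satisfy \eqref{lin} and are not in $\mathcal R$. Hence $\K\ne\{0\}$.

The conformal factor of $\Theta_a$ is $\omega_a$, and
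\[\omega_a^j=1-2j\,a\cdot p-j|a|^2|p|^2+2j(j+1)(a\cdot p)^2+O(|a|^3).\]
The mean values of $|p|^2$ and $p_1^2$ are $4$ and $7/4$ on $\Gamma$. On the solid torus they are $3$ and $11/8$. Taking $j=2$ and $j=3$, we find (compare \cite{YC})
\begin{equation}\label{AV}
\frac{A(\Theta_a\Gamma)}{A(\Gamma)}=1+13|a|^2+O(|a|^3),\qquad\frac{V(\Theta_a\Gamma)}{V(\Gamma)}=1+24|a|^2+O(|a|^3).
\end{equation}

Let $h=\gamma(0,\hat z)$ with small $\hat z\in\hat Z^{7/2}$. By the inverse function theorem, $h=h_*+\tilde h$, where $\tilde h\perp\mathcal J$ and $h_*$ is the height function of $\exp(\sum b_jK_j)\big((1+\tau)\Theta_a\Gamma\big)$ for some small $(a,b,\tau)$. We have $F(h_*)=F(0)$ and $dF_{h_*}=0$, and $d^2F$ is $H^2$-coercive on $\mathcal J^\perp$ near zero. Hence $E(0,\hat z)\asymp\|\tilde h\|_2^2$. Since $\Gamma_h$ has the area and volume of $\Gamma$, \eqref{AV} yields
\[\big|2\tau+13|a|^2\big|+\big|3\tau+24|a|^2\big|\le c\big(\|\tilde h\|_2+\tau^2+|a|^3\big).\]
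As $2\cdot24\ne3\cdot13$, we obtain $|\tau|+|a|^2\le c\|\tilde h\|_2$. Both $h$ and $\tilde h$ are orthogonal to $\mathcal R$, so $h_*$ is too, and this gives $|b|\le c(|a|+|\tau|)$. Altogether
\[\|\hat z\|_2^4\le c\|\tilde h\|_2^2\le cE(0,\hat z).\]
So $\Gamma$ is an isolated local minimizer with $m\le4$. Since $\K\ne\{0\}$, we have $m=4$. The remaining claims follow from Theorems \ref{main} and \ref{rates}.
\end{proof}

\appendix
\section*{Appendix. Non-existence in the presence of a round sphere}
With round components, Theorem \ref{main} does not hold for \eqref{sys} itself. The velocity field of a neighbouring vesicle would deform the sphere, which the constraints forbid.

\begin{propA}
Let $\Gamma'\subset\Omega$ be a connected, non-round, smooth local minimizer, for instance a Clifford torus. There is a round sphere $\Gamma^\circ\subset\Omega\setminus\Gamma'$ such that the local minimizer $\Gamma=\Gamma'\cup\Gamma^\circ$ has the following property. For all $z_0$ in an open dense subset of a ball about zero in $Z^{5/2}$, system \eqref{sys} has no solution with initial value $\gamma(0,z_0)$ on any time interval.
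\end{propA}

\begin{proof}
Fix a smooth $\eta\in Y_{\Gamma'}$ with $L\eta\ne0$, and put $\Psi(\varphi)=-\langle L\eta,\varphi\cdot\nu|_{\Gamma'}\rangle$. Let $u_0\in X_{\Gamma'}$ solve $B_{\Gamma'}(u_0,\cdot)=\Psi$. This field is nonzero and smooth off $\Gamma'$. By Korn's inequality $Du_0\ne0$ at some point of $\Omega\setminus\Gamma'$, which we take as the origin. Then $Y(\omega)=\omega\cdot Du_0(0)\omega$ is a nonzero spherical harmonic of degree two. Choose $R$ with $\{|x|\le R\}\subset\Omega\setminus\Gamma'$. For $\rho<R$ let $\Gamma^\circ=\{|x|=\rho\}$, and let $u_\rho\in X_\Gamma$ solve $B_\Gamma(u_\rho,\cdot)=\Psi$.

The fields $u_\rho$ are bounded in $X_{\Gamma'}$. Test fields that vanish near the origin are dense in $X_{\Gamma'}$: cut off using Hardy's inequality, and correct the divergence on an annulus. Each such field lies in $X_\Gamma$ for small $\rho$. Thus $u_\rho\rightharpoonup u_0$ as $\rho\to0$. Put
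\[\zeta_\rho(r)=r\int_{\mathbb S^2}u_\rho(r\omega)\cdot\omega\,Y\,d\omega,\qquad b_\rho(r)=\int_{\mathbb S^2}u_\rho(r\omega)\cdot\nabla Y\,d\omega.\]
We claim that $\zeta_\rho(\rho)\ne0$ for small $\rho$.

Suppose that $\zeta_\rho(\rho)=0$. The equation $\Div u_\rho=0$ gives $\zeta_\rho'+\zeta_\rho/r=b_\rho$, so $\zeta_\rho\in H^2_{\rm loc}(0,R)$. The equation $\DIV u_\rho=0$ gives $2\zeta_\rho(\rho)=\rho\,b_\rho(\rho)$. Hence $b_\rho(\rho)=\zeta_\rho'(\rho)=0$.

Test with $\varphi=\operatorname{curl}\operatorname{curl}(\chi(r)Yx)$, where $\chi\in C_c^\infty(0,R)$. Since $x\cdot\varphi=6\chi Y$, this field lies in $X_\Gamma$ exactly when $\rho\chi'(\rho)=\chi(\rho)$. On $\Gamma^\circ$ the tensor $\D\varphi$ is then trace-free, and its divergence is a multiple of $\nabla Y$. So the surface term in $B_\Gamma(u_\rho,\varphi)$ is a multiple of $b_\rho(\rho)=0$. Up to a gradient, $-\Delta\varphi$ equals $x\,\Delta^2(\chi Y)$. With $\Delta_2=\pa_r^2+2r^{-1}\pa_r-6r^{-2}$, the bulk term therefore gives
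\begin{equation}\label{ode}
\int_0^R\Delta_2\zeta_\rho\,\Delta_2\chi\,r^2\,dr=0.
\end{equation}
On either side of $\rho$, the function $\zeta_\rho$ is thus a combination of $r^4$, $r^2$, $r^{-1}$, $r^{-3}$. Inside, the negative powers are excluded by $u_\rho\in L_2$, and the two conditions at $\rho$ give $\zeta_\rho=0$. Integrating \eqref{ode} by parts yields a third condition for the outer limit, namely $\rho(\Delta_2\zeta_\rho)'(\rho)=\Delta_2\zeta_\rho(\rho)$. The three conditions force
\[\zeta_\rho(r)=c_\rho\big(12r^4-14\rho^2r^2-7\rho^5r^{-1}+9\rho^7r^{-3}\big)\qquad(\rho<r<R).\]
If this happened along a sequence $\rho\to0$, the pointwise limit $\zeta_0$ would be a multiple of $r^4$. But $\zeta_0(r)=r^2\int Y^2d\omega+O(r^3)$. This proves the claim, and we fix such a $\rho$.

For $\Sigma=\Gamma_{\gamma(0,z)}$ let $u$ solve \eqref{weak}, and let $W(z)$ be the integral of $(u\cdot\nu)Y(\nu)$ over the round component. On these surfaces \eqref{lin} consists of three independent conditions that are analytic in $z$. By Lemma \ref{metric}, $W$ is analytic on the set of $z\in Z^{7/2}$ with small $\|z\|_{5/2}$. Extending $\eta$ by zero, we have $W(0)=0$ and $W'(0)\eta=\rho\,\zeta_\rho(\rho)\ne0$.

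Let $z(t)$ be the solution from Theorem \ref{local}. The derivative of $z_0\mapsto W(z(t_0))$ at zero in the direction $\eta$ is $W'(0)\exp(-t_0G_0^{-1}L)\eta$. It is nonzero for a small fixed $t_0>0$. So this analytic function is nonzero on an open dense set. Suppose now that \eqref{sys} has a solution starting at $\gamma(0,z_0)$. It solves the flow, so it is given by $z(t)$, and its round component translates. Thus $W(z(t))=0$ for almost all small $t$. By analyticity in time, $W(z(t_0))=0$.
\end{proof}

\end{document}
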